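# Least Action of Boundary String Field Theory along an Arbitrary Tachyon Flow

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the tachyon action of boundary string field theory, extremized over the constant mode, is never smaller than the D$(25-d)$-brane tension for a tachyon profile localized in $d$ flat directions. The bound is sharp. It holds at every temperature, to all orders in derivatives and for any number of D25-branes, and it does not use integrability. On a torus we obtain an explicit bound which becomes sharp at large radii. We also show that every uniformly convex profile flows exactly to the tension of a single brane.

---

Sen's conjecture states that lower-dimensional D-branes arise as lumps of the open string tachyon [1]. In boundary string field theory (BSFT) [2,3] a tachyon profile $T(X)$ is a boundary interaction on the worldsheet, and condensation is a renormalization group (RG) flow. The expected tension is obtained exactly for the quadratic profile [4]. Since tension is proportional to the ground state degeneracy $g$ [5,6], it is also obtained for the cosine profile, whose flow is solved by the thermodynamic Bethe ansatz (TBA) [7].

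Fujii and Itoyama proposed that the $g$-function of this integrable flow gives the string action $S$ between the fixed points as well [8]. They tested this near the ultraviolet end, using the two-derivative action. The general relation was established by Friedan and Konechny, who also proved that $g$ decreases on cooling [9]. For a profile depending on $d$ spatial coordinates it reads

$$
\max_{c\in\mathbb R}S(T+c)=\tau_{25-d}\,V\,g ,\qquad \tau_{25-d}=(2\pi\sqrt{\alpha'})^d\,\tau_{25}. \tag{1}
$$

Here $V$ is the volume of the other $26-d$ directions, and $g$ is normalized to be $1$ for a Dirichlet boundary. Along the two solvable flows $g$ decreases to $1$. The gradient formula does not say how far it can fall along other flows [9,10].

For conformal boundaries there are bootstrap bounds [11], and the minimum of $g$ is known in diagonal rational theories [12]. For boundary flows, Kusuki has recently proved a lower bound in every compact unitary conformal field theory [13]. For a circle of circumference $R=2\pi\sqrt{\alpha'}\,r$, that bound on $g$ is about $0.29$ at $r=1$ in our normalization, and it falls like $r^{-1/2}$ at large $r$. It therefore gives no information in flat space, where lumps are usually considered.

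In this letter we determine the least action in flat space. With $T$ running over localized matrix-valued profiles on $\mathbb R^d$, we find

$$
\inf_T\ \max_c\ S(T+c)=\tau_{25-d}\,V . \tag{2}
$$

On a torus we obtain $g\ge c(\Lambda)$ with an explicit constant. For the circle it exceeds $0.65\min(1,r)$ and tends to $1$ as $r\to\infty$. Finally, we show that $g\to1$ in the infrared for every uniformly convex profile, with an explicit rate.

The main step is to heat the ground state of a finite string by random displacements. The resulting entropy is controlled by the minimum output entropy theorem of quantum information theory [14]. We then pass from the finite string to the disk with estimates that are uniform in the profile and in the cut-off.

**Disk partition function and $g$-function as string action**

We set $2\pi\alpha'=1$ and write $\beta=1/\theta$ for the inverse temperature. The target is $M=\mathbb R^d/\Lambda$, where $\Lambda$ is a discrete subgroup. Flat space is the case $\Lambda=\{0\}$. The bulk action is $\frac12\int(\partial X)^2$ on the half-cylinder $\sigma\ge0$, $t\sim t+\beta$. For $N$ D25-branes a boundary path $x(t)$ has the weight

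$$
W[x]={\rm tr}\,{\rm P}\exp\Big(-\int_0^\beta T_a(x(t))\,dt\Big),
$$

where $T_a$ is the bare tachyon at short-distance cut-off $a$. We allow any continuous Hermitian $N\times N$ matrix function on $M$ whose lowest eigenvalue $v(x)$ is bounded below and obeys $\int_M e^{-\beta v}<\infty$ for all $\beta>0$. The last condition is what we mean by *localized*. It is automatic on a torus.

Write $x(t)=y+\xi(t)$, with $\xi=\beta^{-1/2}\sum_{n\ne0}\xi_ne^{i\omega_nt}$ and $\omega_n=2\pi n/\beta$. We regularize the Neumann propagator $1/|\omega|$ of $\xi$ as

$$
G(\omega)=\frac1{|\omega|\sqrt{1+a^2\omega^2/4}}=\frac a{\sinh\kappa},\qquad \sinh\frac\kappa2=\frac{a|\omega|}2 . \tag{3}
$$

The disk partition function is

$$
z(\beta)=\lim_{a\to0}z_a(\beta),\qquad z_a=\langle\Phi[\xi]\rangle,\qquad \Phi[\xi]=\int_M\frac{d^dy}{(2\pi)^{d/2}}\,W[y+\xi]. \tag{4}
$$

By a *profile* we mean a $\beta$-independent family $T_a$ for which this limit is finite and non-zero at every $\beta$. The counterterms in $T_a$ are otherwise unrestricted. For instance, the boundary sine-Gordon model of dimension $\Delta<1/2$ has $T_a=\zeta a^{-\Delta}\cos(2\pi x/R)$.

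Jensen's inequality gives

$$
|W[y+\xi]|\le\frac N\beta\int_0^\beta e^{-\beta v(y+\xi(t))}dt .
$$

The $y$-integral of the right side is independent of $\xi$. Hence $\Phi$ is bounded, and by generalized dominated convergence it is continuous under uniform convergence of bounded paths. It is also invariant under constant shifts of $\xi$.

The string action [2,3] and the $g$-function are

$$
S=\tau_{25-d}V\,(1-\beta\partial_\beta)z,\qquad \ln g=(1-\beta\partial_\beta)\ln z. \tag{5}
$$

The normalization is fixed by $T=0$ on a torus, where $S=N\tau_{25}V\,{\rm Vol}(M)$. Adding a constant $c$ to $T$ multiplies $z$ by $e^{-c\beta}$. The action is then maximal at $c=\partial_\beta\ln z$, which gives (1).

We use one result on the continuum theory. The gradient formula of [9] states that $\partial_\beta g\le0$ for a local, unitary, renormalizable boundary interaction. Equivalently,

$$
\partial_\beta^2\ln z\ge0 . \tag{6}
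$$

Our off-shell statements about $g$ and $S$ refer to profiles in this class. The inequalities for $z$ itself, (17) and (24) below, are independent of (6).

**Finite string and its comparison with the disk**

As in dissipative quantum mechanics [15], we regard the string as a bath attached to its endpoint. Take a chain with $L\ge2$ links and length $\ell=La$, and define

$$
H^{\rm free}=\frac{p_0^2}{a}+\sum_{j=1}^{L-1}\frac{p_j^2}{2a}+\frac1{2a}\sum_{j=0}^{L-1}|X_{j+1}-X_j|^2-e_0,\qquad H_y=H^{\rm free}+T_a(X_0+y), \tag{7}
$$

with $X_L=0$. The parameter $y\in M$ is the position of the far, Dirichlet end.

When $X_0$ is also held at zero, the interior sites have frequencies $\Omega_j=\frac2a\sin\frac{\pi j}{2L}$ for $1\le j<L$, each $d$-fold degenerate. We put

$$
Q_L(\beta)=\prod_{j=1}^{L-1}(1-e^{-\beta\Omega_j})^{-d},\qquad \Pi_L(\beta)=\prod_{n\ge1}\tanh^d(L\kappa_n),\qquad e_0=\frac d{2a}+\frac d2\sum_j\Omega_j ,
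$$

where $\kappa_n=\kappa(\omega_n)$.

At frequency $\omega$ the interior equations of motion are solved by $X_j\propto\sinh(L-j)\kappa$. Substituting this into the equation for $X_0$, we find the endpoint propagator of $H^{\rm free}$:

$$
G_L(\omega)=G(\omega)\tanh L\kappa,\qquad G_L(0)=\ell .
$$

We denote the corresponding Gaussian average by $\langle\cdots\rangle_L$ and set $z_{a,L}=\langle\Phi\rangle_L$.

Integrating out the interior, and normalizing the endpoint integral by that of a free particle of mass $a/2$, we obtain

$$
Z_0\equiv{\rm Tr}\,e^{-\beta H^{\rm free}}=e^{\beta d/2a}\,Q_L\Big(\frac a{4\pi\beta}\Big)^{d/2}\Big(\frac{2\pi\ell}\beta\Big)^{d/2}\prod_{n\ge1}\Big(\frac a2\,\omega_n^2\,G_L(\omega_n)\Big)^d .
$$

This trace does not include the Chan–Paton index. The last product equals $\Pi_L\,[(\beta/a)/\sinh(\beta/a)]^{d/2}$. The Feynman–Kac formula ${\rm Tr}\,e^{-\beta H_y}=Z_0\langle W[y+X_0]\rangle_L$ then gives

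$$
I(\beta)\equiv\Big(\frac\beta{2\pi\ell}\Big)^{d/2}\frac1{Q_L(\beta)}\int_Md^dy\ {\rm Tr}\,e^{-\beta H_y}=b\,\Pi_L\,z_{a,L}. \tag{8}
$$

Here $b(\beta)=(1-e^{-2\beta/a})^{-d/2}$ is at least $1$ and tends to $1$ as $a\to0$.

We claim that

$$
b\,\Pi_L\,z_a\ \le\ I\ \le\ b\,z_a . \tag{9}
$$

The weight $W$ need not be positive when $N>1$. We therefore derive both inequalities from Hölder's inequality for traces, $|{\rm Tr}\,A_1\cdots A_k|\le\prod_i({\rm Tr}|A_i|^k)^{1/k}$.

The left inequality is a Gaussian domination estimate of the type introduced in [16]. Let $h(t)$ take the values $h_1,\dots,h_k$ on $k$ equal time intervals. Then

$$
Z_0\,\big|\langle W[y+X_0+h]\rangle_L\big|=\Big|{\rm Tr}\prod_{i=1}^ke^{-\beta H_{y+h_i}/k}\Big|\le\prod_i\big({\rm Tr}\,e^{-\beta H_{y+h_i}}\big)^{1/k}\le\frac1k\sum_i{\rm Tr}\,e^{-\beta H_{y+h_i}} .
$$

Integration over $y$ removes the shifts on the right, so $|\langle\Phi[\xi+h]\rangle_L|\le z_{a,L}$. By continuity of $\Phi$ this extends to continuous $h$.

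Now average over a Gaussian $h$ whose non-zero modes have covariance $G-G_L\ge0$. The sum $\xi+h$ has covariance $G$. Thus $z_a\le z_{a,L}$, which by (8) is the left inequality.

For the right inequality, take a longer chain, $L'>L$, and a real continuous source $J(t)$ with zero mean. For that chain,

$$
Z_0\big\langle e^{i\int J\cdot X_0}\,W[y+X_0]\big\rangle_{L'}=\lim_{k\to\infty}{\rm Tr}\prod_{j=1}^k\Big(e^{i\beta J(j\beta/k)\cdot X_0/k}\,e^{-\beta H_y/k}\Big).
$$

The insertions are unitary, so the modulus is at most ${\rm Tr}\,e^{-\beta H_y}$. Integrating over $y$ gives $|\langle e^{i\int J\cdot\xi}\Phi\rangle_{L'}|\le z_{a,L'}$.

Average this over a Gaussian $J$ whose non-zero modes have covariance

$$
D_n=1/G_L(\omega_n)-1/G_{L'}(\omega_n)\ge0 .
$$

Such a $J$ is continuous, because $D_n=O(|n|^{2-4L})$. The average produces the factor $\exp(-\frac12\sum_{n\ne0}D_n|\xi_n|^2)$, which turns $\langle\cdots\rangle_{L'}$ into $(\Pi_L/\Pi_{L'})\langle\cdots\rangle_L$. Therefore

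$$
\Pi_Lz_{a,L}\le\Pi_{L'}z_{a,L'}=\Big\langle e^{-\frac12\sum_{n\ne0}(1/G_{L'}-1/G)|\xi_n|^2}\,\Phi\Big\rangle .
$$

The last exponential is at most $1$, and its mean $\Pi_{L'}$ tends to $1$ as $L'\to\infty$. Since $\Phi$ is bounded, the right side tends to $z_a$. This proves (9).

**Tachyon field and its least action**

We need the following theorem of Giovannetti, Holevo and García-Patrón [14]. Consider finitely many oscillators in any state with finite second moments. Displace their annihilation operators, $A_\alpha\to A_\alpha+\eta_\alpha$, and average over independent circular Gaussian variables $\eta_\alpha$ with mean square $n_\alpha\ge0$. The resulting state $\rho$ satisfies

$$
-{\rm Tr}\,\rho\ln\rho\ \ge\ \sum_\alpha\big[(n_\alpha+1)\ln(n_\alpha+1)-n_\alpha\ln n_\alpha\big]. \tag{10}
$$

The spectrum of $H_y$ is discrete. Let $\psi_y$ be a ground state, with energy $E_y$. It has finite second moments because $T_a$ is bounded below.

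We apply (10) to $\psi_y$. For the interior normal modes we choose $n_\alpha=1/(e^{\beta\Omega_\alpha}-1)$. For the endpoint we choose $n_\alpha=0$. We do the same for the Chan–Paton space, regarded as the lowest $N$ levels of one more oscillator.

The Hamiltonian has the form

$$
H_y=\sum_\alpha\Omega_\alpha A_\alpha^\dagger A_\alpha-\frac1aX_0\cdot X_1+(\text{operators on the endpoint and Chan–Paton space}).
$$

A displacement of the interior changes its mean by $\sum\Omega_\alpha|\eta_\alpha|^2$ plus terms linear in $\eta$ and $\bar\eta$. The linear terms average to zero, so ${\rm Tr}\,\rho H_y=E_y+\sum\Omega_\alpha n_\alpha$, whatever the tachyon is.

Insert this energy and (10) into the variational principle $\ln{\rm Tr}\,e^{-\beta H}\ge-{\rm Tr}\,\rho\ln\rho-\beta\,{\rm Tr}\,\rho H$. Each interior mode contributes $-\ln(1-e^{-\beta\Omega_\alpha})$, and we obtain

$$
{\rm Tr}\,e^{-\beta H_y}\ \ge\ e^{-\beta E_y}\,Q_L(\beta). \tag{11}
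$$

Thus, with energies measured from the ground state, no tachyon gives a smaller partition function than a Dirichlet endpoint.

We next control the dependence on $y$. The translation $X_j\to X_j-(1-j/L)w$ maps $H_{y+w}$ to $H_y-w\cdot X_0/\ell+|w|^2/2\ell$. Using $\psi_y$ as a trial state and writing $\bar X=\langle\psi_y|X_0|\psi_y\rangle$, we get

$$
E_{y+w}\le E_y+\frac{|w-\bar X|^2}{2\ell}. \tag{12}
$$

Let $\mathcal C$ be the Voronoi cell of $\Lambda$, which is all of $\mathbb R^d$ in flat space. In (8) we may integrate over the fundamental domain $y+\bar X+\mathcal C$. Applying (11) and (12), and then optimizing over $y$, gives

$$
I(\beta)\ge\gamma(\beta/\ell)\,e^{-\beta E},\qquad E=\inf_yE_y,\qquad \gamma(\mu)=\Big(\frac\mu{2\pi}\Big)^{d/2}\int_{\mathcal C}e^{-\mu|x|^2/2}d^dx\le1 . \tag{13}
$$

To remove the cut-off we eliminate $E$ by comparing two temperatures. For $m\ge1$ we have ${\rm Tr}\,e^{-m\beta H_y}\le e^{-(m-1)\beta E}\,{\rm Tr}\,e^{-\beta H_y}$ and $Q_L(m\beta)\ge1$. Hence

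$$
I(m\beta)\le m^{d/2}\,Q_L(\beta)\,e^{-(m-1)\beta E}I(\beta). \tag{14}
$$

Combining (9), (13) and (14), we find

$$
\Pi_L(m\beta)\,z_a(m\beta)\le m^{d/2}\,Q_L(\beta)\Big[\frac{b(\beta)\,z_a(\beta)}{\gamma(\beta/\ell)}\Big]^m . \tag{15}
$$

The tachyon now appears only through $z_a$.

Fix $\mu>0$, take $L=\lceil\beta/\mu a\rceil$ and let $a\to0$, so that $\ell\to\beta/\mu$. The bounds $\Omega_j\ge2j/\ell$ and $L\kappa\ge2\,{\rm arsinh}(\ell|\omega|/2)$ allow us to take the limit inside both products:

$$
Q_L(\beta)\to C_\mu\equiv\prod_{j\ge1}(1-e^{-\pi\mu j})^{-d},\qquad \Pi_L(m\beta)\to\prod_{n\ge1}\tanh^d\frac{2\pi n}{m\mu}\ \ge\ e^{-\pi dm\mu/16}. \tag{16}
$$

In the last step we bounded a decreasing sum by an integral and used $\int_0^\infty\ln\coth x\,dx=\pi^2/8$. Every profile therefore satisfies

$$
z(m\beta)\le C_\mu\,m^{d/2}\Big[\frac{z(\beta)}{e^{-\pi d\mu/16}\,\gamma(\mu)}\Big]^m\qquad(m\ge1,\ \mu>0). \tag{17}
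$$

On the other hand, by (6) the function $\ln z$ lies above its tangent at $\beta$. In terms of (5) this says

$$
\ln z(m\beta)\ge m\ln z(\beta)-(m-1)\ln g(\beta).
$$

Compare this with (17), divide by $m$ and let $m\to\infty$. At every temperature we obtain

$$
g\ \ge\ c(\Lambda)\equiv\sup_{\mu>0}\ e^{-\pi d\mu/16}\,\gamma(\mu). \tag{18}
$$

In flat space $\gamma=1$. Letting $\mu\to0$ gives

$$
g\ge1,\qquad \max_cS(T+c)\ge\tau_{25-d}V . \tag{19}
$$

At a fixed point $\ln z$ is affine in $\beta$, so (6) holds trivially. In particular, no localized conformal profile is lighter than the D$(25-d)$-brane.

The quadratic profile of [2] shows that (19) cannot be improved. Take $T_a=\frac u2|x|^2-\frac{du}{2\pi}\big(1+\ln\frac4{ua}\big)$. The Gaussian integral (4) can be evaluated with $\sum_{n\ge1}G(\omega_n)=\frac\beta{2\pi}\big(\ln\frac{2\beta}{\pi a}+\gamma_E\big)+o(1)$, where $\gamma_E$ is Euler's constant. The result is

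$$
z=\Big[\frac{\Gamma(1+\nu)}{\sqrt{2\pi\nu}\,(\nu/e)^\nu}\Big]^d,\qquad\nu=\frac{u\beta}{2\pi}. \tag{20}
$$

By Stirling's expansion, $g\to1$ as $u\to\infty$. Together with (19), this establishes (2).

Let us compare this with the two-derivative action used in [8]. For the dimensionless tachyon it is $\tau_{25}V\int e^{-T}(\alpha'|\nabla T|^2+T+1)$. If $e^{-T}$ is normalized as a probability density, the maximum over $c$ is $\tau_{25}Ve^{\alpha'\mathcal J+\mathcal H}$, where $\mathcal J$ is the Fisher information and $\mathcal H$ the entropy of that density.

Stam's inequality $\mathcal Je^{2\mathcal H/d}\ge2\pi ed$ [17] shows that the least value is $(e/\sqrt\pi)^d\,\tau_{25-d}V$. For $d=1$ this is the lump action quoted in [8]. Equation (2) says that the higher derivative terms lower the minimum over all profiles from $(e/\sqrt\pi)^d$ to exactly $1$.

For the circle, (18) becomes

$$
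g\ge c(r)=\max_{x>0}\ e^{-x^2/4}\,{\rm erf}(rx),\qquad r=\frac R{2\pi\sqrt{\alpha'}} . \tag{21}
$$

The choice $x=1$ and the concavity of erf give $c(r)>0.65\min(1,r)$. The choice $x^2=2r^{-2}\ln r$ gives $c(r)=1-O(r^{-2}\ln r)$ at large radius.

As an example, take $R=2\sqrt{3\alpha'}\,\pi$, the case studied in [8], and put $x=3/4$. Every tachyon flow starting from one D25-brane, integrable or not, then obeys

$$
0.8\,\tau_{24}V<\max_cS(T+c)\le\tau_{25}RV
$$

at all temperatures. The upper bound follows from (6).

**Convex profiles and their infrared limit**

We now show that the bound (19) is reached by a large class of flows. Let $\Lambda=\{0\}$ and $N=1$. Assume that

$$
T_a(x)=\frac u2|x|^2+U_a(x),
$$

with $u>0$ independent of $a$ and $U_a$ smooth and convex. Examples are the normal-ordered profiles $\frac u2|X|^2+\sum_j\zeta_je^{k_j\cdot X}$ with finitely many $\zeta_j>0$ and $\alpha'|k_j|^2<1/2$. For these, normal ordering only adds a constant and multiplies each $\zeta_j$ by a positive number.

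Put $H^u=H^{\rm free}+\frac u2|X_0|^2$ and $\ell'=\ell+1/u$. Completing the square shows that $H_y$ is equivalent, by a translation, to

$$
\tilde H_y+\frac{|y|^2}{2\ell'},\qquad \tilde H_y=H^u+U_a\Big(X_0+\frac y{1+u\ell}\Big).
$$

Let $\chi$ and $\tilde\psi_y$ be the positive normalized ground states of $H^u$ and $\tilde H_y$.

We follow an argument of Brascamp and Lieb [18]. Up to a constant, $(e^{-t\tilde H_y}\chi)/\chi$ is the average of $\exp(-\int_0^tU_a)$ over Ornstein–Uhlenbeck paths. Such a path is linear in its starting point and in a Gaussian noise. Prékopa's theorem states that marginals of log-concave functions are log-concave. Hence this average is jointly log-concave in the starting point and in $y$.

Letting $t\to\infty$, we conclude that $\tilde\psi_y/\chi$ is log-concave and that the ground state energy of $\tilde H_y$ is convex in $y$. The second property gives

$$
E_y\ge E+\frac{|y-y_0|^2}{2\ell'}, \tag{22}
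$$

where $y_0$ minimizes $E_y$.

To use the first property, we work in coordinates in which all masses equal $1$ and apply two known theorems. By Caffarelli's theorem, a Gaussian measure of any covariance is carried by a $1$-Lipschitz map to any probability measure having a log-concave density with respect to it [19]. By Milman's contraction principle, each eigenvalue of the weighted Laplacian of the image measure is then at least the corresponding eigenvalue for the original measure [20].

For the measures $\chi^2$ and $\tilde\psi_y^2$, these eigenvalues are twice the excitation energies of $H^u$ and $\tilde H_y$. Therefore

$$
{\rm Tr}\,e^{-\beta(H_y-E_y)}\le\prod_{j=1}^L(1-e^{-\beta\nu_j})^{-d}\le Q_{L+K}(\beta),\qquad K=\lceil1/ua\rceil, \tag{23}
$$

where $\nu_j$ are the frequencies of $H^u$.

To see the second inequality, replace the spring $u$ by $K$ further links ending at a fixed point, and extend each configuration linearly over them. The potential energy does not increase, since $1/Ka\le u$. The mass-weighted norm does not decrease. By the min-max principle, $\nu_j$ is at least the $j$-th frequency of a chain of $L+K$ links with both ends fixed.

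From (22) and (23) we get

$$
I(\beta)\le e^{-\beta E}\Big(\frac{\ell'}\ell\Big)^{d/2}\frac{Q_{L+K}(\beta)}{Q_L(\beta)} .
$$

From (13) we also have $e^{-\beta E}\le I(m\beta)^{1/m}$. Using (9) and letting $a\to0$, we obtain

$$
z(\beta)\prod_{n\ge1}\tanh^d\frac{2\pi n\ell}\beta\ \le\ \Big(\frac{\ell'}\ell\Big)^{d/2}\frac{C_{\beta/\ell'}}{C_{\beta/\ell}}\ z(m\beta)^{1/m}.
$$

The modular transformation of the eta function gives $\ln C_\mu=\frac{\pi d}{6\mu}+\frac d2\ln\frac\mu2+o(1)$ as $\mu\to0$. The limit $\ell\to\infty$ therefore yields

$$
z(\beta)\le e^{\pi d/6u\beta}\,z(m\beta)^{1/m}.
$$

Define $f=-\limsup_{\beta\to\infty}\beta^{-1}\ln z$. Letting $m\to\infty$ here and in (17), and then $\mu\to0$ in the latter, shows that $f$ is finite and that

$$
0\le\varphi(\beta)\equiv\ln z(\beta)+f\beta\le\frac{\pi d}{6u\beta}. \tag{24}
$$

The coefficient on the right is optimal, as (20) shows.

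By (6), $\varphi$ is convex. Hence $\ln g=\varphi-\beta\varphi'\le2\varphi(\beta/2)-\varphi(\beta)$, and we arrive at

$$
1\le g\le\exp\frac{2\pi d\,\theta}{3u}. \tag{25}
$$

Every uniformly convex profile thus flows to the tension of exactly one D$(25-d)$-brane. The excess action at temperature $\theta$ is $O(\theta/u)$, uniformly in the other couplings.

On a torus of finite size we do not expect the constant in (18) to be optimal. For the cosine profile the TBA gives $g\ge1$ [7], whereas (21) reaches this value only as $r\to\infty$.
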